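\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\mathsf d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Unif}{\operatorname{Unif}}
\renewcommand{\d}{\mathrm d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\WW}{\mathbb W}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
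\newcommand{\cG}{\mathcal G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Sharp Stability of Wasserstein Barycenters of Singular Measures over Alexandrov Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a stability inequality for Wasserstein barycenters of arbitrary probability measures on a compact subset of an $n$-dimensional Alexandrov space with curvature bounded below. Each marginal enters only through the largest mass that it gives to $r^{1-n}$ balls of radius $r$. If a positive fraction of the marginals satisfy $\rho(B_r)\le Mr^{n-1+\beta}$, the barycenter is H\"older stable in $W_2$ with exponent $\beta/(2+2\beta)$. The endpoint $\beta=1$ replaces the exponent $1/(12+\sigma)$ of Han and Zhu by $1/4$ and removes their lower density bound, John condition and perimeter bound. Examples in $\R^n$, $n\ge2$, show that the inequality is optimal for every concave gauge of concentration, and in its dependence on the fraction of regular marginals. The proof compares the heat flow of a Kantorovich potential with a one-dimensional heat flow. We also obtain rates for empirical barycenters without entropy assumptions.
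\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $(\Omega,\dist)$ be a compact metric space and let $\PP$ be a probability measure on $\cP(\Omega)$. Following Agueh and Carlier~\cite{AC11}, a barycenter of $\PP$ is a minimizer over $\cP(\Omega)$ of
\[
\Var_\PP(\mu)=\int\cT(\mu,\rho)\,\d\PP(\rho),
\]
where
\[
\cT(\mu,\rho):=\tfrac12W_2^2(\mu,\rho)=\max_{\psi\in C(\Omega)}\Big\{\int\psi^c\,\d\rho+\int\psi\,\d\mu\Big\}.
\]
Here $W_q$ is the usual Wasserstein distance, $c=\frac12\dist^2$ and $\psi^c(x)=\min_{y\in\Omega}\{c(x,y)-\psi(y)\}$. A maximizer $\psi$ is called a Kantorovich potential for $(\rho,\mu)$. Barycenters exist by compactness, and $\mu_\PP$ denotes any one of them.

In Euclidean spaces, Riemannian manifolds and Alexandrov spaces, the barycenter is unique once $\PP$ charges absolutely continuous measures \cite{AC11,KP17,Jia17}. Carlier, Delalande and M\'erigot~\cite{CDM24} made this quantitative in $\R^n$: the map $\PP\mapsto\mu_\PP$ is $\frac16$-H\"older under assumptions that include two-sided density bounds. Han and Zhu~\cite{HZ26b} obtained the exponent $1/(12+\sigma)$, for every $\sigma>0$, on Alexandrov spaces. They assume that a positive fraction of the marginals have densities bounded above and below on John domains of bounded perimeter, and they ask whether the number $12$ is intrinsic.

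We show that stability needs no density at all. It is enough that some of the marginals do not concentrate on sets of the size of a hypersurface, and the rate of this concentration determines the modulus of stability.

The difficulty is that first-order calculus on an Alexandrov space is valid only almost everywhere, while a singular marginal lives on a null set. We use the heat flow to turn an almost-everywhere consequence of Toponogov's theorem into an inequality that holds at every point. It says that a potential lies well above its heat average at any point that has two distant, almost optimal targets. Laplacian comparison then limits the number of places where this can happen.

\paragraph{Contributions.}
\begin{enumerate}[{\rm (i)}]
\item We prove convexity and stability inequalities on Alexandrov spaces with no hypothesis on the measures. The constants depend only on the dimension, the curvature bound and the diameter.
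\item We deduce explicit rates for singular marginals of any dimension larger than $n-1$, for $L^p$ densities, and for densities of finite entropy.
\item We prove matching lower bounds for every concave gauge. We also show that the best exponent under the hypotheses of~\cite{HZ26b} is $1/4$.
\item We derive convergence rates for empirical barycenters with no covering assumption on the support of $\PP$.
\end{enumerate}

\subsection{Main stability results}

Let $(X,\dist)$ be a complete $n$-dimensional Alexandrov space with curvature at least $k$, possibly with boundary, and let $\mm=\mathcal H^n$. Fix a nonempty compact set $\Omega\subseteq X$ and $D\ge\max\{1,\diam\Omega\}$. The letter $C$ denotes positive constants that depend only on $n,k,D$. For $\PP,\QQ\in\cP(\cP(\Omega))$ and $s\in[1,\infty]$, put
\[
\WW_s(\PP,\QQ):=\inf\Big\{\int W_s(\rho,\rho')\,\d\Pi(\rho,\rho'):\ \Pi\text{ couples $\PP$ and $\QQ$}\Big\}.
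\]
Then $\WW_1\le\WW_2\le\WW_\infty$. The papers \cite{CDM24,HZ26b} use $\WW_2$. We prove upper bounds with $\WW_1$ and lower bounds with $\WW_\infty$, so both apply to every $\WW_s$.

Define the \emph{concentration function} of $\rho\in\cP(\Omega)$, using open balls, by
\[
\omega_\rho(r):=\sup\Big\{\rho\Big(\bigcup_{i=1}^{m}B(x_i,r)\Big):\ x_i\in\Omega,\ m\le\lceil r^{1-n}\rceil\Big\},\qquad 0<r\le1,
\]
and set
\[
\cD_\rho(t):=\sup_{0\le h\le1}\int_0^h\big(t-\omega_\rho(r)\big)\,\d r\ \ge0 .
\]
The function $(\rho,r)\mapsto\omega_\rho(r)$ is lower semicontinuous, so $\rho\mapsto\cD_\rho(t)$ is Borel.

A \emph{gauge} is a nondecreasing concave function $\omega:(0,\infty)\to(0,\infty)$. For a gauge, $\omega(r)/r$ is nonincreasing. We write
\[
\cE_\omega(\varepsilon):=\inf_{h>0}\Big\{\omega(h)+\frac\varepsilon h\Big\}.
\]

\begin{assumption}\label{assump}
For some $\alpha\in(0,1]$ and some gauge $\omega$,
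\[
\PP\big(\{\rho:\ \omega_\rho\le\omega\text{ on }(0,1]\}\big)\ge\alpha .
\]
\end{assumption}

\begin{remark}
The assumption holds with $\omega(0+)=0$ whenever $\omega_\rho(0+)=0$ on a set of positive $\PP$-measure. This follows from Egorov's theorem, on taking a concave majorant. Since $\lceil r^{1-n}\rceil$ balls of radius $r$ have total volume at most $Cr$, it covers every $\PP$ that charges absolutely continuous measures.
\end{remark}

Our first result concerns a single marginal.

\begin{theorem}\label{main}
Let $\rho,\mu_0,\mu_1\in\cP(\Omega)$ be arbitrary, and let $\psi_0$ be a Kantorovich potential for $(\rho,\mu_0)$. Then
\[
\cT(\mu_1,\rho)-\cT(\mu_0,\rho)-\int\psi_0\,\d(\mu_1-\mu_0)\ \ge\ \cD_\rho\big(W_1(\mu_0,\mu_1)/C\big).
\]
\end{theorem}

We use throughout that $W_q^q\le D^{q-1}W_1$. If $\rho$ has a bounded density, the right-hand side is therefore at least a constant times $W_2^4(\mu_0,\mu_1)$. The corresponding bound in~\cite{HZ26b} has the power $12$ and a logarithmic loss.

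\begin{theorem}\label{barycenter}
For all $\PP,\QQ\in\cP(\cP(\Omega))$ and all barycenters $\mu_\PP,\mu_\QQ$,
\begin{equation}\label{eq:universal}
\int\cD_\rho\big(W_1(\mu_\PP,\mu_\QQ)/C\big)\,\d\PP(\rho)\le 2D\,\WW_1(\PP,\QQ).
\end{equation}
If $\PP$ satisfies Assumption~\ref{assump}, then for every $q\in[1,\infty)$,
\begin{equation}\label{eq:stability}
W_q^q(\mu_\PP,\mu_\QQ)\le CD^{q-1}\,\cE_\omega\big(\WW_1(\PP,\QQ)/\alpha\big).
\end{equation}
In particular, the barycenter of $\PP$ is unique if $\omega(0+)=0$.
\end{theorem}

The estimate \eqref{eq:stability} is optimal up to constants, simultaneously in $\omega$, in $\alpha$ and in the size of the perturbation.

\begin{theorem}\label{sharp}
Let $n\ge2$ and $\Omega=[-4,4]^n\subset\R^n$. There are $M_n,c_n>0$ with the following property. For every gauge with $\omega(1)\ge M_n$, every $\alpha\in(0,\frac13]$ and every $\varepsilon\in(0,1]$, there are laws $\PP,\QQ$ that both satisfy Assumption~\ref{assump}, have unique barycenters, and obey
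\[
\WW_\infty(\PP,\QQ)\le\alpha\varepsilon,\qquad
W_q^q(\mu_\PP,\mu_\QQ)\ge c_n9^{-q}\min\{1,\cE_\omega(\varepsilon)\}\quad(1\le q<\infty).
\]
\end{theorem}

\begin{corollary}\label{classes}
Let $\beta\in(0,1]$ and $p\in(1,\infty]$. Suppose that $\PP$ gives mass at least $\alpha$ to one of the classes below, and put $\varepsilon=\WW_1(\PP,\QQ)/\alpha$. Then $W_2^2(\mu_\PP,\mu_\QQ)$ is at most the stated rate times a constant depending only on $n,k,D,M$.
\[
\begin{array}{cll}
&\text{class}&\text{rate}\\[2pt]
{\rm(a)}&\rho(B(x,r))\le Mr^{n-1+\beta}\ \ (x\in\Omega,\ r\le1)\qquad&\varepsilon^{\beta/(1+\beta)}\\[2pt]
{\rm(b)}&\rho=f\mm,\ \ \|f\|_{L^p(\mm)}\le M&\varepsilon^{(p-1)/(2p-1)}\\[2pt]
{\rm(c)}&\rho=f\mm,\ \ \int f\log(1+f)\,\d\mm\le M&1/\log(2+1/\varepsilon)
\end{array}
\]
For $p=\infty$ the exponent in {\rm(b)} is $1/2$. On $[-4,4]^n$ with $n\ge2$, $\alpha\le\frac13$ and $M$ large, none of these rates can be improved, even with $\WW_\infty$ in place of $\WW_1$. For $\beta=0$, the class {\rm(a)} admits no modulus of continuity at all.
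\end{corollary}

By Frostman's lemma, every compact set of Hausdorff dimension greater than $n-1$ carries a measure as in (a). For bounded densities we obtain
\begin{equation}\label{eq:four}
W_2^4(\mu_\PP,\mu_\QQ)\le C(n,k,D,M)\,\alpha^{-1}\,\WW_1(\PP,\QQ).
\end{equation}
Proposition~\ref{john} shows that the power $4$ cannot be lowered even under all the hypotheses of~\cite{HZ26b}.

\subsection{Statistical consequences and related work}

Let $\PP_N$ be the empirical law of $N$ independent samples from $\PP$. In case (a), Theorem~\ref{empirical} gives
\[
W_2(\mu_{\PP_N},\mu_\PP)\lesssim(\log N/N)^{\beta/4}
\]
with high probability. Without a covering assumption on the support of $\PP$, the rate in \cite{HZ26b} is a power of $\log\log N/\log N$.

The closest earlier results are Euclidean. M\'erigot~\cite{Mer26} proved the sharp exponent $1/4$ for Brenier maps from a bounded density. He combined the duality gap with the quantitative regularity of convex functions from~\cite{CDMpush}. Ford~\cite{For26} extended this to sources of class (a) and to transport plans, with exponent $\beta/(2+2\beta)$. Wang and Wang~\cite{WW26} treated $L^p$ sources by regularizing the potential. Han and Zhu~\cite{HZ26c} carried the exponents of M\'erigot and Ford over to multi-marginal maps in $\R^n$ with a fixed source. Their results include barycenters of finitely many measures, with exponent $1/4$ when the fixed one has a bounded density.

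Our overall scheme is that of M\'erigot and Ford. Proposition~\ref{pointwise} and Lemma~\ref{potential} play the roles of Ford's Fenchel gap lemma and of his oscillation estimate through the measure $\Delta\phi$. In $\R^n$, the upper bound in case (a) could be deduced from those two results. Their proofs move points along straight lines and subtract affine functions, and neither operation is available here. The heat kernel was introduced into stability questions on these spaces by Han and Zhu~\cite{HZ26a}, who use it to regularize the $c$-transform. We use it differently, in a comparison argument in the spirit of Hajek~\cite{Haj85}.

Placing mass in thin layers along interfaces is a known source of instability for transport maps \cite{Let26,For26,WW26}. Our examples add a long cycle of interfaces, which allows the perturbation to be small in $W_\infty$.

\paragraph{Open problems.}
Theorem~\ref{sharp} is a statement about classes of laws. We do not characterize the individual laws with stable barycenters, and smaller classes may have better exponents. The sectional curvature bound is needed only in Lemma~\ref{twist}; we do not know the optimal modulus for singular marginals under a Ricci bound alone. We have not tried to optimize the dependence of $C$ on $n$.

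\paragraph{Organization.}
Section~\ref{sec:proof} proves Theorems~\ref{main} and~\ref{barycenter}. Section~\ref{sec:sharp} contains the examples and the proofs of Theorem~\ref{sharp} and Corollary~\ref{classes}. Section~\ref{sec:stat} treats empirical barycenters.

\section{Proof of the Stability Theorems}\label{sec:proof}

\subsection{Analytic preliminaries}

We may assume $k<0$. Fix $o\in\Omega$ and put $U=B(o,5D)$. Then $\dist(z,y)\le6D$ for $z\in\overline U$ and $y\in\Omega$, so every $\psi^c$, now defined on all of $X$, is $6D$-Lipschitz on $U$.

The space $(X,\dist,\mm)$ is $\mathrm{RCD}((n-1)k,n)$ \cite{Pet11,ZZ10,GKO13}, and we use its Sobolev calculus~\cite{Gig15}. For locally Lipschitz $g$, the norm $|\nabla g|$ equals the pointwise Lipschitz constant almost everywhere~\cite{Che99}. Integrals without a specified measure are taken against $\mm$. We write $\Delta g\le f$ on $U$ if
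\[
-\int\ip{\nabla g}{\nabla\xi}\le\int f\xi
\]
for all Lipschitz $\xi\ge0$ with compact support in $U$. We need four known facts.

\begin{enumerate}[(F1)]
\item \emph{Volume comparison} \cite[Chapter 10]{BBI01}. For $x\in X$ and $0<r\le R\le14D$,
\[
\mm(B(x,R))\le C(R/r)^n\,\mm(B(x,r)),\qquad \mm(B(x,R))\le CR^n .
\]
\item \emph{Heat kernel} \cite{AGS14,JLZ16}. The semigroup $H_t=e^{t\Delta}$ has a positive continuous kernel $p_t$ with $\int p_t(x,\cdot)=1$. The function $p_t(x,\cdot)$ is Lipschitz and lies in the domain of $\Delta$. The curve $t\mapsto p_t(x,\cdot)$ is $C^1$ in $L^2(\mm)$ for $t>0$, with derivative $\Delta p_t(x,\cdot)$. For $t\le1$,
\[
p_t(x,z)\le\frac{C}{\mm(B(x,\sqrt t))}\exp\Big(-\frac{\dist^2(x,z)}{5t}\Big).
\]
In particular, $H_tg\to g$ pointwise as $t\downarrow0$ for continuous compactly supported $g$.
\item \emph{Laplacian comparison} \cite[Theorem 5.14]{Gig15}. There is $A=A(n,k,D)>0$ such that $\Delta\psi^c\le A$ on $U$ for all $\psi\in C(\Omega)$, and $\Delta c(\cdot,y)\le A$ on $U$ for all $y\in\Omega$.
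\item \emph{Cut-off function} \cite[Lemma 3.1]{MN19}. There is a Lipschitz function $\chi:X\to[0,1]$ in the domain of $\Delta$, with compact support in $U$, such that $\chi=1$ on $\Omega$ and $|\nabla\chi|+|\Delta\chi|\le C$.
\end{enumerate}

Suppose that $g$ is Lipschitz on $U$, that $|g|+|\nabla g|\le C$ there, and that $\Delta g\le f$ on $U$ with $f$ bounded. For every Lipschitz $\xi\ge0$ on $X$, the Leibniz rule gives
\begin{equation}\label{eq:cutoff}
\begin{aligned}
-\int\ip{\nabla(\chi g)}{\nabla\xi}
&=-\int\ip{\nabla g}{\nabla(\chi\xi)}+\int\xi\big(2\ip{\nabla g}{\nabla\chi}+g\Delta\chi\big)\\
&\le\int\chi f\xi+C\int_U\xi .
\end{aligned}
\end{equation}

\begin{lemma}\label{twist}
Let $\Lambda=\sinh(6D\sqrt{-k})/(6D\sqrt{-k})$. For $y,y'\in\Omega$,
\[
\big|\nabla\big(c(\cdot,y)-c(\cdot,y')\big)\big|\ge\dist(y,y')/\Lambda\qquad\mm\text{-a.e. in }U.
\]
\end{lemma}

\begin{proof}
By \cite[Theorem A and Section 3]{OS94}, almost every $z\in U$ has tangent cone $\R^n$ and is joined to each of $y,y'$ by a unique minimizing geodesic. Let $v,v'$ be the initial vectors of these geodesics, with lengths $\dist(z,y)$ and $\dist(z,y')$. By the first variation formula, the derivative of $c(\cdot,y)-c(\cdot,y')$ along a unit-speed geodesic leaving $z$ in direction $e$ is $\ip{v'-v}{e}$. Such directions are dense in the unit sphere, so the pointwise Lipschitz constant at $z$ is at least $|v-v'|$.

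The exponential map of the model plane of curvature $k$ is $\Lambda$-Lipschitz on the ball of radius $6D$. Hinge comparison therefore gives $\dist(y,y')\le\Lambda|v-v'|$.
\end{proof}

\subsection{Comparison with a one-dimensional heat flow}

Fix $\psi\in C(\Omega)$, put $\phi=\psi^c$, and define the gap
\[
G(x,y):=c(x,y)-\phi(x)-\psi(y)\ge0 .
\]
Adding a constant to $\psi$ does not change $G$. We may thus assume $\phi(o)=0$, so that $|\phi|\le C$ on $U$.

\begin{proposition}\label{pointwise}
For every $x\in\Omega$, all distinct $y,y'\in\Omega$ and all $t\in(0,1]$,
\[
\frac{\sqrt t}{\Lambda\sqrt\pi}\,\dist(y,y')\le G(x,y)+G(x,y')+\phi(x)-H_t(\chi\phi)(x)+Ct .
\]
\end{proposition}

\begin{proof}
Put $\delta=\dist(y,y')/\Lambda$ and
\[
u=\phi(x)+c(\cdot,y)-c(x,y),\qquad u'=\phi(x)+c(\cdot,y')-c(x,y').
\]
By the definition of $\phi$, we have $\phi\le u+G(x,y)$ and $\phi\le u'+G(x,y')$. Hence
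\begin{equation}\label{eq:min}
H_t(\chi\phi)(x)\le H_t\big(\chi\min\{u,u'\}\big)(x)+G(x,y)+G(x,y').
\end{equation}

Let $Z$ be a standard Gaussian variable and put $\Phi_s(r)=\mathbb E|r+\delta\sqrt{2s}\,Z|$ for $r\in\R$. For $s>0$ this function is smooth, and
\[
\partial_s\Phi_s=\delta^2\Phi_s'',\qquad|\Phi_s'|\le1,\qquad\Phi_s''\ge0,\qquad\Phi_s(0)=2\delta\sqrt{s/\pi}.
\]
Define
\[
F_s=\tfrac12\big(u+u'-\Phi_s(u-u')\big),\qquad\vartheta=\tfrac12\big(1-\Phi_s'(u-u')\big)\in[0,1].
\]
Then $F_s\to\min\{u,u'\}$ uniformly as $s\downarrow0$, and $\nabla F_s=\vartheta\nabla u+(1-\vartheta)\nabla u'$. Thus $|F_s|+|\nabla F_s|\le C$ on $U$ for $s\le1$. For Lipschitz $\xi\ge0$ with compact support in $U$, (F3) and Lemma~\ref{twist} give
\begin{align*}
-\int\ip{\nabla F_s}{\nabla\xi}
&=-\int\ip{\nabla u}{\nabla(\vartheta\xi)}-\int\ip{\nabla u'}{\nabla((1-\vartheta)\xi)}\\
&\qquad-\frac12\int\xi\,\Phi_s''(u-u')\,|\nabla(u-u')|^2\\
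&\le\int\xi\Big(A-\frac{\delta^2}2\Phi_s''(u-u')\Big)=\int\xi\,(A+\partial_sF_s).
\end{align*}
In other words, $\Delta F_s\le A+\partial_sF_s$ on $U$.

For $0<s<t$, let $\xi_s=p_{t-s}(x,\cdot)$ and $I(s)=\int\chi F_s\,\xi_s$. By (F2) and \eqref{eq:cutoff},
\[
I'(s)=\int\chi\,\partial_sF_s\,\xi_s+\int\ip{\nabla(\chi F_s)}{\nabla\xi_s}\ge-C .
\]
As $s\downarrow0$, $I(s)$ tends to $H_t(\chi\min\{u,u'\})(x)$. As $s\uparrow t$, it tends to $F_t(x)$. Since $u(x)=u'(x)=\phi(x)$, we have $F_t(x)=\phi(x)-\delta\sqrt{t/\pi}$. Therefore
\[
H_t\big(\chi\min\{u,u'\}\big)(x)\le\phi(x)-\delta\sqrt{t/\pi}+Ct,
\]
and \eqref{eq:min} completes the proof.
\end{proof}

\subsection{Integration against an arbitrary measure}

\begin{lemma}\label{potential}
There is a continuous function $(r,x)\mapsto g_r(x)\ge0$ on $(0,1]\times\Omega$ such that
\begin{equation}\label{eq:repr}
\phi(x)-H_{h^2}(\chi\phi)(x)\le2\int_0^hr\,g_r(x)\,\d r\qquad(x\in\Omega,\ 0<h\le1).
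\end{equation}
For every $\rho\in\cP(\Omega)$ and $r\in(0,1]$,
\begin{equation}\label{eq:grho}
r\int g_r\,\d\rho\le C\omega_\rho(r),\qquad r\le C\omega_\rho(r).
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the Laplacian measure.}
By (F3) and \eqref{eq:cutoff}, for a suitable $A'=A'(n,k,D)>0$ the functional
\[
\xi\mapsto A'\int_U\xi+\int\ip{\nabla(\chi\phi)}{\nabla\xi}
\]
is nonnegative on nonnegative Lipschitz functions. It depends only on the restriction of $\xi$ to the compact set $\overline U$, so it is given by a finite measure $\nu\ge0$ on $\overline U$. Testing with $\xi=1$ and with $\xi=\min\{1,(2-\dist(x,\cdot)/R)^+\}$ gives
\begin{equation}\label{eq:nu}
\nu(\overline U)=A'\mm(U),\qquad\nu(B(x,R))\le\frac CR\,\mm(B(x,2R))\quad(0<R\le7D).
\end{equation}
Put $g_r(x)=\int p_{r^2}(x,z)\,\d\nu(z)$. By (F2),
\[
-\partial_tH_t(\chi\phi)(x)=\int\ip{\nabla(\chi\phi)}{\nabla p_t(x,\cdot)}\le g_{\sqrt t}(x).
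\]
Integrating over $0<t<h^2$ proves \eqref{eq:repr}.

\medskip\noindent\textbf{Step 2: a uniform bound.}
Split $\overline U$ into the annuli $\{lr\le\dist(x,\cdot)<(l+1)r\}$, $l\ge0$. Only those with $(l+1)r\le7D$ are nonempty. By (F1), (F2) and \eqref{eq:nu},
\begin{equation}\label{eq:sup}
g_r(x)\le\frac Cr\sum_{l\ge0}(l+1)^ne^{-l^2/5}\le\frac Cr .
\end{equation}

\noindent\textbf{Step 3: a summed bound.}
Let $x_1,\dots,x_J$ be a maximal $r$-separated subset of $\Omega$, and partition $\Omega$ into Borel sets $E_j\subseteq B(x_j,r)$. By (F1), $J\le Cr^{-n}$, and any ball of radius $lr$ with $l\ge1$ contains at most $Cl^n$ of the $x_j$. Also by (F1), $\mm(B(x,r))\ge r^n\mm(U)/C$ for $x\in\Omega$. For $x\in E_j$ we have $\dist^2(x,z)\ge\frac12\dist^2(x_j,z)-r^2$. Hence $s_j:=\sup_{E_j}g_r$ satisfies
\begin{equation}\label{eq:sum}
\sum_js_j\le\frac C{r^n\mm(U)}\int\sum_j\exp\Big(-\frac{\dist^2(x_j,z)}{10r^2}\Big)\,\d\nu(z)\le Cr^{-n}.
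\end{equation}

\noindent\textbf{Step 4: rearrangement.}
Order the sets so that $s_1\ge s_2\ge\cdots$, and group them into consecutive blocks of $m=\lceil r^{1-n}\rceil$ sets; the last block may be shorter. Each block has $\rho$-measure at most $\omega_\rho(r)$. The largest $s_j$ in any block after the first is at most the average over the preceding block. By \eqref{eq:sup} and \eqref{eq:sum},
\[
\int g_r\,\d\rho\le\omega_\rho(r)\Big(s_1+\frac1m\sum_js_j\Big)\le\frac Cr\,\omega_\rho(r).
\]
Finally, there are at most $C/r$ blocks and they cover $\Omega$, so $1\le C\omega_\rho(r)/r$.
\end{proof}

\subsection{Convexity and stability}

For $\rho,\mu\in\cP(\Omega)$ and $\psi\in C(\Omega)$, write
\[
\cG_{\rho,\psi}(\mu):=\cT(\mu,\rho)-\int\psi^c\,\d\rho-\int\psi\,\d\mu .
\]
This is the integral of $G$ against any optimal plan from $\rho$ to $\mu$.

\begin{proposition}\label{twogap}
For all $\rho,\mu_0,\mu_1\in\cP(\Omega)$ and $\psi\in C(\Omega)$,
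\[
\cD_\rho\big(W_1(\mu_0,\mu_1)/C\big)\le\cG_{\rho,\psi}(\mu_0)+\cG_{\rho,\psi}(\mu_1).
\]
\end{proposition}

\begin{proof}
Let $0<h\le1$. Proposition~\ref{pointwise} with $t=h^2$ and \eqref{eq:repr} give
\[
h\,\dist(y,y')\le C\Big(G(x,y)+G(x,y')+h^2+\int_0^hr\,g_r(x)\,\d r\Big)
\]
for all $x,y,y'\in\Omega$, the case $y=y'$ being trivial. Glue optimal plans from $\rho$ to $\mu_0$ and from $\rho$ to $\mu_1$ along $\rho$, and integrate against the resulting measure on $\Omega^3$. Its $(y,y')$-marginal couples $\mu_0$ and $\mu_1$. Both inequalities in \eqref{eq:grho} then give
\[
h\,W_1(\mu_0,\mu_1)\le C\Big(\cG_{\rho,\psi}(\mu_0)+\cG_{\rho,\psi}(\mu_1)+\int_0^h\omega_\rho(r)\,\d r\Big).
\]
Divide by $C$, rearrange, and take the supremum over $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\psi=\psi_0$ in Proposition~\ref{twogap}. Then $\cG_{\rho,\psi_0}(\mu_0)=0$, and $\cG_{\rho,\psi_0}(\mu_1)$ is the left-hand side in the theorem.
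\end{proof}

\begin{proof}[Proof of Theorem~\ref{barycenter}]
Put $W=W_1(\mu_\PP,\mu_\QQ)$ and $\bar\mu=\frac12(\mu_\PP+\mu_\QQ)$. For each $\rho$, apply Proposition~\ref{twogap} with a Kantorovich potential for $(\rho,\bar\mu)$. This gives
\[
\cD_\rho(W/C)\le\cT(\mu_\PP,\rho)+\cT(\mu_\QQ,\rho)-2\cT(\bar\mu,\rho).
\]
Integrate in $\rho$. Since $\Var_\PP(\bar\mu)\ge\Var_\PP(\mu_\PP)$ and $\Var_\QQ(\mu_\QQ)\le\Var_\QQ(\mu_\PP)$,
\begin{align*}
\int\cD_\rho(W/C)\,\d\PP(\rho)&\le\Var_\PP(\mu_\QQ)-\Var_\PP(\mu_\PP)\\
&\le\int\big(\cT(\mu_\QQ,\rho)-\cT(\mu_\PP,\rho)\big)\,\d(\PP-\QQ)(\rho).
\end{align*}
The cost $c$ is $D$-Lipschitz on $\Omega$ in each variable. By gluing, the last integrand is $2D$-Lipschitz in $\rho$ for $W_1$. This proves \eqref{eq:universal}.

If $\omega_\rho\le\omega$, then
\begin{equation}\label{eq:Dlower}
\cD_\rho(t)\ge h\big(t-\omega(h)\big)\qquad(0<h\le1).
\end{equation}
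Under Assumption~\ref{assump}, \eqref{eq:universal} therefore yields
\[
W\le C\Big(\omega(h)+\frac{\WW_1(\PP,\QQ)}{\alpha h}\Big)\qquad(0<h\le1).
\]
The same bound holds for $h>1$, because $W\le D$ and $\omega(h)\ge\omega(1)\ge1/C$ by \eqref{eq:grho}. Taking the infimum over $h$ and using $W_q^q\le D^{q-1}W_1$ gives \eqref{eq:stability}. Uniqueness follows by taking $\QQ=\PP$.
\end{proof}

\section{Optimality}\label{sec:sharp}

We work in $\R^2$. To pass to $\R^n$, multiply the absolutely continuous marginal by the uniform measure on $(0,1)^{n-2}$, and place the atomic marginals in $\R^2\times\{0\}$. The optimality of the couplings below involves only the first two coordinates, and projection onto these coordinates does not increase $W_q$.

\subsection{A cycle of interfaces}

We build a cycle of about $1/w$ cells, each with a piece of mass next to its interface with the following cell. Moving the target points by $O(hw)$ will make every piece advance by one cell. Two of these steps have length of order one.

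Fix an integer $L\ge64$ and parameters
\[
w=\frac2L,\qquad0<h\le\frac w{32},\qquad0<a\le1,\qquad\theta=\frac{8h}w\le\frac14,\qquad\eta=2ahw.
\]
Note that $\eta=a\theta w^2/4$, $\eta L/2=2ah$ and $8\eta\le ah/2$. Indices run over $0,\dots,L+1$ and are taken modulo $L+2$. For $0\le l\le L$, put $t_l=-1+lw$ and
\[
\ell_l(x)=\theta\big(t_lx_1-\tfrac12t_l^2\big),\qquad\ell_l'(x)=\ell_l(x)-(-1)^l\eta x_2,\qquad v_l=\eta l.
\]
For the last index, put $\ell_{L+1}(x)=\ell'_{L+1}(x)=x_2-3$ and $v_{L+1}=\eta L/2$. The slopes $y_l=\nabla\ell_l$ are distinct, as are the slopes $y_l'=\nabla\ell_l'$, and $|y_l-y_l'|\le\eta$.

For $0\le j<L$, let
\[
z_j=\big(t_j+\tfrac w2,(-1)^j\big),\qquad B_j=z_j+[-\tfrac w4,0]\times[-\tfrac14,\tfrac14],\qquad\kappa_j=2hw.
\]
For the two remaining indices, let $\kappa_L=\kappa_{L+1}=\frac32h$ and
\begin{align*}
z_L&=(3,3+\tfrac52\theta),&B_L&=\{|x_1-3|\le\tfrac14,\ 0\le\ell_L-\ell_{L+1}\le h\},\\
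z_{L+1}&=(-3,3+\tfrac52\theta),&B_{L+1}&=\{|x_1+3|\le\tfrac14,\ 0\le\ell_{L+1}-\ell_0\le h\}.
\end{align*}
The sets $B_j$ are disjoint, convex and contained in $(-4,4)^2$. For every $j$ we have $z_j\in B_j\subset B(z_j,\frac13)$ and $\ell_j(z_j)=\ell_{j+1}(z_j)$.

\begin{lemma}\label{cycle}
For every $j$ and every $x\in B_j$:
\begin{enumerate}[{\rm(i)}]
\item $\ell_j(x)\ge\ell_l(x)$ for all $l$;
\item $\frac12|x-z_i|^2\ge\frac12|x-z_j|^2+\kappa_j$ for $i\ne j$;
\item $\ell'_{j+1}(x)\ge\ell_l'(x)-\kappa_j$ for all $l$;
\item $\ell'_{j+1}(z_j)-v_{j+1}\ge\ell_l'(z_j)-v_l+a\kappa_j$ for $l\ne j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $l\le L$ we have $\ell_l(x)=\frac\theta2(x_1^2-(x_1-t_l)^2)$, which is largest when $t_l$ is nearest to $x_1$. If $j<L$, then $t_j$ is nearest, and $\ell_{L+1}\le-\frac74<-\frac38\le\ell_j$ on $B_j$. On $B_L$ the nearest point is $t_L$, and on $B_{L+1}$ it is $t_0$. The definitions of these two sets complete the check.

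(ii) If $i,j<L$ have the same parity, then $z_i-z_j$ is horizontal of length at least $2w$. In this case $\frac12|x-z_i|^2-\frac12|x-z_j|^2\ge\frac32w^2\ge\kappa_j$. In all other cases $|z_i-z_j|\ge2$, and the difference exceeds $1$.

(iii) Let $j<L$. On $B_j$,
\[
\ell_j-\ell_{j+1}=\theta w(t_j+\tfrac w2-x_1)\le2hw,\qquad\ell'_{j+1}-\ell_{j+1}=\eta|x_2|\ge\ell'_l-\ell_l .
\]
For $j\in\{L,L+1\}$ we have $\ell_j-\ell_{j+1}\le h$, and $|\ell_l'-\ell_l|\le4\eta\le h/4$ for all $l$. In both cases the claim follows from (i).

(iv) Let $\Gamma=\ell'_{j+1}(z_j)-v_{j+1}-\ell'_l(z_j)+v_l$. If $j<L$ and $l=j+m\le L$ with $m\ne1$, then
\begin{align*}
\Gamma&=\tfrac12\theta w^2m(m-1)+\eta\big(1+(-1)^m\big)+\eta(m-1)\\
&\ge\eta\big(2m^2-m+(-1)^m\big)\ge\eta=a\kappa_j .
\end{align*}
If $j<L$ and $l=L+1$, then $\Gamma\ge2-\frac38-2ah\ge1$.

If $j=L$, then $(\ell_{L+1}-\ell_l)(z_L)=(\ell_L-\ell_l)(z_L)\ge2\theta w(L-l)\ge\eta(L-l)$ for $l\le L$. Hence $\Gamma\ge\eta L/2-4\eta$. If $j=L+1$ and $l=L+1$, then again $\Gamma\ge\eta L/2-4\eta$. If $j=L+1$ and $1\le l\le L$, then $(\ell_0-\ell_l)(z_{L+1})\ge2\theta w=16h$, so $\Gamma\ge16h-8\eta$. In these three cases $\Gamma\ge2ah-8\eta\ge\frac32ah=a\kappa_j$.
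\end{proof}

\subsection{Lower bounds for every gauge}

\begin{proposition}\label{example}
Let $n\ge2$ and $\alpha\in(0,\frac13]$, and let $L,w,h$ be as above. There are a probability measure $\rho=f\mathcal L^n$ on $[-4,4]^n$ and laws $\PP,\QQ$ with $\PP(\{\rho\})=\QQ(\{\rho\})=\alpha$ such that
\begin{equation}\label{eq:example}
\WW_\infty(\PP,\QQ)\le2\alpha hw,\qquad W_q^q(\mu_\PP,\mu_\QQ)\ge\frac{9^{-q}}{L+2}\quad(1\le q<\infty).
\end{equation}
Moreover, $f\le4$ outside a set of volume $h$, on which $f\le w/h$, and
\begin{equation}\label{eq:ball}
\rho(B(x,r))\le C(n)\,r^{n-1}\big(r+w\min\{1,r/h\}\big).
\end{equation}
\end{proposition}

\begin{proof}
Put $\lambda=(1-\alpha)/2$ and $a=\alpha/\lambda\le1$. Let $\rho$ be the average of the uniform probability measures $\Unif(B_j)$. Let $\pi,\nu,\nu'$ be the uniform measures on $\{z_j\}$, $\{y_j\}$ and $\{y_j'\}$. Set
\[
\PP=\alpha\delta_\rho+\lambda\delta_\pi+\lambda\delta_\nu,\qquad\QQ=\alpha\delta_\rho+\lambda\delta_\pi+\lambda\delta_{\nu'} .
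\]
Then $\WW_\infty(\PP,\QQ)\le\lambda\eta=2\alpha hw$. The sets $B_j$ with $j<L$ have area $w/8$, and the other two are strips of area $h/2$. This gives the bounds on $f$ and \eqref{eq:ball}. Both barycenters are unique by Theorem~\ref{barycenter}.

We use the multi-marginal description of barycenters (cf.\ \cite[Section 4]{AC11}), which follows from gluing and needs no regularity. If a coupling of the three marginals maximizes $\int(a\,x\cdot z+a\,x\cdot y+z\cdot y)$, then its image under $\alpha x+\lambda z+\lambda y$ is a barycenter. Adding functions of a single variable to the integrand does not change the maximizers.

For $\PP$ we may thus use, at the point $(x,z_i,y_l)$, the integrand
\[
-\tfrac a2|x-z_i|^2+a\ell_l(x)+\ell_l(z_i).
\]
By Lemma~\ref{cycle}(i) and (ii), for $x\in B_j$ it is at most
\[
\big[-\tfrac a2|x-z_j|^2+a\ell_j(x)\big]+\ell_i(z_i).
\]
This is a function of $x$ plus a function of $z_i$, and equality holds when $i=l=j$. So the coupling that sends $B_j$ to $(z_j,y_j)$ is optimal.

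For $\QQ$ we claim that, for $x\in B_j$,
\begin{multline*}
-\tfrac a2|x-z_i|^2+a\ell_l'(x)+\big(\ell_l'(z_i)-v_l\big)\\
\le\big[-\tfrac a2|x-z_j|^2+a\ell'_{j+1}(x)\big]+\big(\ell'_{i+1}(z_i)-v_{i+1}\big).
\end{multline*}
Compare the two sides term by term. By (iii), the second term on the left exceeds its counterpart by at most $a\kappa_j$. By (ii) and (iv), the other two terms do not exceed theirs. If $i\ne j$, the first term falls short by at least $a\kappa_j$. If $i=j$ and $l\ne j+1$, the third does. If $i=j$ and $l=j+1$, equality holds. This proves the claim, so the coupling that sends $B_j$ to $(z_j,y'_{j+1})$ is optimal.

Consequently, $\mu_\PP$ is carried by the balls of radius $\alpha/3$ about the points $(\alpha+\lambda)z_j+\lambda y_j$. The measure $\mu_\QQ$ gives mass at least $1/(L+2)$ to the ball of radius $\alpha/3$ about $(\alpha+\lambda)z_L+\lambda(0,1)$. This last point is at distance at least $\lambda$ from all the former ones: compare second coordinates for $j\le L$, and first coordinates for $j=L+1$. Since $\lambda-2\alpha/3\ge1/9$, the lower bound in \eqref{eq:example} follows.
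\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
By \eqref{eq:ball}, there is $K=K(n)\ge1$ such that the measure in Proposition~\ref{example} satisfies
\[
\omega_\rho(r)\le K\big(r+w\min\{1,r/h\}\big).
\]
Let $M_n=64K$, so that $\omega(r)\ge64Kr$ on $(0,1]$. Choose $h_0\in(0,1]$ with $h_0\omega(h_0)=\varepsilon$, and put $b=\min\{1,\omega(h_0)\}$. Then $\min\{1,\cE_\omega(\varepsilon)\}\le2b$. Take
\[
L=\lceil64K/b\rceil,\qquad w=2/L\le b/(32K),\qquad h=\min\{h_0,w/32\}.
\]
For either value of the minimum, $\omega(h)\ge2Kw$. Since $\omega(r)\ge\omega(h)\min\{1,r/h\}$, we obtain $\omega_\rho\le\omega$ on $(0,1]$. Finally, $2hw\le h_0\omega(h_0)=\varepsilon$ and $L+2\le67K/b$. The theorem now follows from \eqref{eq:example}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
Let $E$ be a union of at most $\lceil r^{1-n}\rceil\le2r^{1-n}$ balls of radius $r$. By (F1), $\mm(E)\le Cr$. In the three cases, $\rho(E)$ is bounded by
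\[
2Mr^\beta,\qquad M(Cr)^{1-1/p},\qquad C\sqrt r+\frac M{\log(1+r^{-1/2})} .
\]
The second bound is H\"older's inequality, and the third follows by splitting $E$ at $f=r^{-1/2}$. So Assumption~\ref{assump} holds with a multiple of $r^\beta$, of $r^{1-1/p}$, or of $1/\log(e^2/\min\{r,1\})$, respectively. In \eqref{eq:stability}, choose $h=\varepsilon^{1/(1+\beta)}$ in cases (a) and (b), where $\beta=1-1/p$ in (b). In case (c), choose $h=\sqrt\varepsilon$ if $\varepsilon\le1$; the bound is trivial otherwise.

For optimality, apply Proposition~\ref{example} with $w\to0$. In cases (a) and (b), take $h=w^{1/\beta}/32$. Then \eqref{eq:ball} gives $\rho(B(x,r))\le Cr^{n-1+\beta}$ for $r\le1$. When $\beta=1-1/p$, we also have $\|f\|_{L^p}\le C(1+wh^{-\beta})\le C$. Meanwhile, $\WW_\infty(\PP,\QQ)/\alpha\le w^{(1+\beta)/\beta}$ and $W_2^2(\mu_\PP,\mu_\QQ)\ge w/C$.

In case (c), take $h=we^{-1/w}/32$. Then $\int f\log(1+f)\le C$ and $\WW_\infty(\PP,\QQ)/\alpha\le e^{-1/w}$, with the same lower bound on $W_2^2$. For $\beta=0$, fix $w$ and let $h\to0$.
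\end{proof}

\subsection{A lower density bound does not improve the exponent}

Let
\[
S=\Big(\big((-4,4)\times(-2,4)\big)\setminus\big([-2,2]\times[2,4]\big)\Big)\times(0,1)^{n-2}.
\]
This is a bounded Lipschitz domain, hence a John domain of finite perimeter.

\begin{proposition}\label{john}
Let $n\ge2$. There is a constant $K>0$ with the following property. For every $w=2/L$ with $L\ge64$, there are $\rho$ with $K^{-1}\mathcal L^n|_S\le\rho\le K\mathcal L^n|_S$ and laws $\PP,\QQ$ on $\cP([-4,4]^n)$, each giving mass $\frac12$ to $\rho$, such that
\[
\WW_\infty(\PP,\QQ)\le w^2,\qquad W_2^2(\mu_\PP,\mu_\QQ)\ge w/K .
\]
Hence the power $4$ in \eqref{eq:four} is optimal under the hypotheses of~\cite{HZ26b}.
\end{proposition}

\begin{proof}
We again take $n=2$. Let $a=1$ and $h=w/32$, so that $\theta=\frac14$ and $\eta=w^2/16$. Put $\tilde\ell_l=\ell_l'-v_l/2$. Let $E_l$ be the subset of $S$ where $\ell_l$ is maximal among the functions $\ell_i$, and define $\tilde E_l$ in the same way from the $\tilde\ell_i$. Each family partitions $S$ up to null sets. The sets $\tilde B_j=\frac12(B_j+z_j)\subset B_j$ have area at least $w/256$. Lemma~\ref{cycle}(i), together with the sum of (iii) and (iv), gives
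\[
\tilde B_j\subset E_j\cap\tilde E_{j+1}.
\]

On $S$ we have $|\tilde\ell_l-\ell_l|\le w$. Hence $E_{L+1}$ and $\tilde E_{L+1}$ differ only within the strip
\[
\big|x_2-3-\max_{l\le L}\ell_l(x)\big|\le2w .
\]
For $l<L$, the function $\tilde\ell_{l+1}-\tilde\ell_l$ differs from $\theta w(x_1-t_l-\frac w2)$ by at most $9\eta<3\theta w^2$. Thus the unions $\bigcup_{l\le j}E_l$ and $\bigcup_{l\le j}\tilde E_l$ differ only within the strip above and the strip $|x_1-t_j-\frac w2|\le3w$. Their symmetric difference has area at most $K_0w$, where $K_0$ is an absolute constant. Define
\[
f_j=\sum_{l=0}^j\big(|E_l|-|\tilde E_l|\big),\qquad
\rho=\frac1Z\Big(\mathcal L^2|_S+\sum_{j=0}^{L+1}(3K_0w-f_j)\Unif(\tilde B_j)\Big),
\]
where $Z$ is the normalizing constant. Since $|f_j|\le K_0w$, the constant $Z$ and the density of $\rho$ on $S$ are bounded above and below by absolute constants. Since $f_{L+1}=0$, for every $j$ we have
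\[
Z\big(\rho(E_j)-\rho(\tilde E_j)\big)=(f_j-f_{j-1})+(3K_0w-f_j)-(3K_0w-f_{j-1})=0 .
\]

The maps $T=\nabla\max_l\ell_l$ and $\tilde T=\nabla\max_l\tilde\ell_l$ are gradients of convex functions, hence optimal. By the last identity, $W_\infty(T_\#\rho,\tilde T_\#\rho)\le\eta$. Let $\PP$ be uniform on $\{\rho,T_\#\rho\}$, and let $\QQ$ be uniform on $\{\rho,\tilde T_\#\rho\}$. Their barycenters are the images of $\rho$ under $\frac12(\mathrm{id}+T)$ and $\frac12(\mathrm{id}+\tilde T)$.

The cells with index $L+1$ lie in $\{|x_1|>2\}$. There the function $3+\max_{l\le L}\ell_l$ takes values in $[\frac{27}8,\frac{31}8]$. Each midpoint map therefore sends its cell with index $L+1$ into $\{|x_1|\ge1,\ x_2\ge2.1\}$, and its other cells into $\{x_2\le2\}$. So $R=\{x_1\ge1,\ x_2\ge2.1\}$ is at distance at least $\frac1{10}$ from the remaining parts of both supports. Moreover,
\begin{align*}
\mu_\QQ(R)-\mu_\PP(R)&=\rho(\tilde E_{L+1}\cap\{x_1>0\})-\rho(E_{L+1}\cap\{x_1>0\})\\
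&\ge(2K_0w-K_0w)/Z,
\end{align*}
because the term carried by $\tilde B_L$ contributes at least $2K_0w/Z$. Hence $W_2^2(\mu_\PP,\mu_\QQ)\ge K_0w/(100Z)$.
\end{proof}

\section{Empirical Barycenters}\label{sec:stat}

We return to a general Alexandrov space. Let $\rho_1,\dots,\rho_N$ be independent with law $\PP$, and let $\PP_N=\frac1N\sum_i\delta_{\rho_i}$.

We use the balance condition of Han and Zhu \cite[Proposition A.1 and its proof]{HZ26b}, which extends \cite{AC11,CDM24}. It provides a measurable family of uniformly bounded $2D$-Lipschitz functions $\psi_\rho$ on $\Omega$ with two properties. For $\PP$-a.e.\ $\rho$, the function $\psi_\rho$ is a Kantorovich potential for $(\rho,\mu_\PP)$. For every $y\in\Omega$, we have $\int\psi_\rho(y)\,\d\PP(\rho)=0$. Its proof uses only compactness of $\Omega$ and minimality of $\mu_\PP$.

\begin{theorem}\label{empirical}
Let $\PP$ satisfy Assumption~\ref{assump}, and let $\delta\in(0,1)$. With probability at least $1-\delta$, every barycenter of $\PP_N$ satisfies
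\[
W_1(\mu_{\PP_N},\mu_\PP)\le C\,\omega\Big(\frac1\alpha\sqrt{\frac{\log(2N/\delta)}N}\Big).
\]
\end{theorem}

\begin{proof}
Put $\tau=\sqrt{\log(2N/\delta)/N}$ and $W=W_1(\mu_{\PP_N},\mu_\PP)$. By \eqref{eq:grho}, $\omega(r)\ge r/C$ on $(0,1]$. We may therefore assume that $\tau/\alpha$ is smaller than any given constant depending on $n,k,D$, since otherwise the claim follows from $W\le D$.

Let $\bar\psi=\frac1N\sum_i\psi_{\rho_i}$, and let $Y$ be a $1/N$-net of $\Omega$ with at most $CN^n$ points. For $y,y'\in Y$, the variables $\psi_{\rho_i}(y)-\psi_{\rho_i}(y')$ are centered and bounded by $2D\,\dist(y,y')$. By Hoeffding's inequality and a union bound, there is $K=K(n,k,D)$ such that the following two statements hold with probability at least $1-\delta$:
\begin{itemize}
\item $|\bar\psi(y)-\bar\psi(y')|\le K\tau\,\dist(y,y')$ for all $y,y'\in Y$;
\item at least $\alpha N/2$ of the samples satisfy $\omega_{\rho_i}\le\omega$.
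\end{itemize}
Since $\bar\psi$ is $2D$-Lipschitz and $1/N\le2\tau^2$, the first bound extends to all $y,y'\in\Omega$ with an additive error $C\tau^2$.

Apply Theorem~\ref{main} to each $\rho_i$, with $\mu_0=\mu_\PP$ and $\mu_1=\mu_{\PP_N}$, and call its constant $C_*$. Average over $i$, and use \eqref{eq:Dlower} and $\Var_{\PP_N}(\mu_{\PP_N})\le\Var_{\PP_N}(\mu_\PP)$. For $0<h\le1$ this gives
\[
\frac{\alpha h}2\Big(\frac W{C_*}-\omega(h)\Big)\le\int\bar\psi\,\d(\mu_\PP-\mu_{\PP_N})\le K\tau W+C\tau^2 .
\]
Choose $h=4C_*K\tau/\alpha\le1$. Then $W\le C\omega(h)+C\tau\le C\omega(\tau/\alpha)$.
\end{proof}

\end{document}
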